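# Sharp power thresholds for soliton trapping and ejection in thermal nonlocal media

Claude

*Autonomous unpublished manuscript*

We derive the critical power at which boundary forces expel a soliton from a refractive index defect in a thermal medium. For any bell-shaped defect we obtain a formula for this power and prove that its error is of the order of the soliton width divided by the sample width. Below the critical power a stable trapped soliton can coexist with a stable central soliton and an unstable intermediate one. Beams launched on the defect axis have a strictly lower threshold, which we determine together with the critical input tilt.

In a thermal nonlinear medium the index change induced by a beam extends over the whole sample [1,2]. Distant boundaries therefore push solitons, as observed in lead glass and in liquid crystals [3,4]. This motion is usually described by treating the beam as a rigid particle [5-7]. Related approximate descriptions have been applied to solitons that meet defects or escape from waveguides [8,9].

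Ye, Kartashov, Hu, and Torner [10] found numerically that an off-center defect holds a soliton against the boundary force only up to a critical power. They fitted this power by $d^{-1.75}$ in the defect displacement $d$ and by a cubic polynomial in the defect strength, and reported that it diverges near $d=3$. To our knowledge the threshold has not been derived. Particle-like soliton motion has been proved in unbounded media for local [11] and nonlocal [12,13] nonlinearities, but there the boundary force is absent. In a bounded sample one must also control the pressure of the field on the walls, an obstacle noted for local nonlinearities in [14].

Here we obtain the stationary and dynamical thresholds from the full field equations, including the walls and without assuming a beam shape. The effective potential that appears is the one suggested by the particle picture. What is new is the proof that it governs all fundamental solitons, and the threshold laws that follow. The proof uses the fact that the internal energy of the beam is convex when the intensity is written as a function of the accumulated power.

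We use the model of [10] on $|\eta|\le L/2$, with $q=n=0$ at both walls:

$$i\frac{\partial q}{\partial\xi}=-\frac12\frac{\partial^2q}{\partial\eta^2}-nq-pV(\eta-d)q,\qquad \frac{\partial^2n}{\partial\eta^2}=-|q|^2. \tag{1}$$

Here $q$ is the field, $n$ is the nonlinear index, $p>0$, and $0<d<L/2$. The profile $V$ is smooth, even, positive and integrable, with bounded derivatives. It decreases away from $V(0)=1$ and has one inflection point on each side. With $M=\max V'$ this gives

$$-2M\le V'(y)-V'(x)\le M\qquad\text{for }x<y .$$

The example of [10] is $V=\exp(-\eta^2)$. Equation (1) is globally well posed in $H_0^1$ and in $H^2\cap H_0^1$ by the standard contraction and energy argument.

Let $U=\int|q|^2d\eta$, $\psi=q/\sqrt U$ and $\rho=|\psi|^2$. Brackets denote averages with weight $\rho$, in which $V$ is evaluated at $\eta-d$. The beam center is $X=\langle\eta\rangle$, and $s(\eta)=\int_{-L/2}^\eta\rho$ is the accumulated fraction of the power. Solving for $n$ gives

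$$n=U\Big[\frac L4-\frac12\int|\eta-\lambda|\rho(\lambda)d\lambda-\frac{\eta X}{L}\Big],\qquad n'=U\Big(\frac12-s-\frac XL\Big). \tag{2}$$

Up to a constant, the conserved energy per unit power is

$$E=T+W+\frac{UX^2}{2L}-p\langle V\rangle,\quad T=\frac12\int|\psi'|^2d\eta,\quad W=\frac U4\iint|\eta-\lambda|\rho(\eta)\rho(\lambda)\,d\eta\,d\lambda . \tag{3}$$

With $j=\mathrm{Im}(\psi^*\psi')$ and $f=pV'(\eta-d)$, one has

$$\rho_\xi+j'=0,\qquad j_\xi+\Pi'=\rho(n'+f),\qquad \Pi=|\psi'|^2-\rho''/4. \tag{4}$$

The momentum is $P=\int j\,d\eta=X_\xi$. The wall pressures are $\Pi_\pm=\Pi(\pm L/2)=|\psi'(\pm L/2)|^2/2\ge0$, and we put $Z=(L/2+X)\Pi_-+(L/2-X)\Pi_+$.

On the whole line, $T+W$ has a normalized minimizer that is positive, even and decreasing in $|\eta|$. It is unique up to translation and phase [15]. By scaling, this free soliton has intensity $\rho_0=\sigma^{-1}R(\eta/\sigma)$, where $\sigma=U^{-1/3}$ and $R$ is a fixed, rapidly decaying function. Its energies satisfy $2T_0=W_0\propto U\sigma$, so the minimum is $e_0=3W_0/2$. We define the smoothed defect and the effective potential by

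$$V_\sigma=V*\rho_0,\qquad \Phi(X)=\frac{X^2}{2}-gV_\sigma(X-d),\qquad g=\frac{pL}{U}. \tag{5}$$

Our small parameter is $\varepsilon=\sigma/L$. We fix $V$, $d$ and arbitrary constants $g_0$, $\sigma_0$ and $\kappa_0<1$, and assume

$$g\le g_0,\qquad \sigma\le\sigma_0,\qquad 2d/L\le\kappa_0,\qquad \kappa\equiv2pM/U\le\kappa_0 . \tag{6}$$

The last condition means that the defect cannot tear the beam apart. Constants denoted by $C$ or implied in $O(\cdot)$ depend only on the fixed quantities. We write $\theta=(1+\kappa_0)/2$ and note that $\kappa\sigma=2Mg\varepsilon$. The limit $\varepsilon\to0$ includes wide samples ($L\to\infty$ at fixed $pL$ and $U$) and strong defects ($p,U\to\infty$ at fixed $L$). If (6) holds at one power, it holds at all higher powers.

We first compare an arbitrary beam with the free soliton. Let $\rho>0$ inside the sample, and regard $\rho$ and $\rho_0$ as functions of their accumulated powers $s\in(0,1)$. Since $d\eta=ds/\rho$,

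$$T=\frac18\int_0^1\rho_s^2\,ds+\frac12\int\frac{j^2}{\rho}\,d\eta,\qquad W=\frac U2\int_0^1\frac{s(1-s)}{\rho}\,ds . \tag{7}$$

The first integral is the quantile form of the Fisher information, known in probability theory [16]. We measure the deformation of the beam by

$$r=\frac{\rho_0}{\rho},\qquad d\mu=\frac{Us(1-s)}{2\rho_0}\,ds,\qquad D=\int|r-1|\,d\mu .$$

Then $W_0=\int d\mu$, $W=\int r\,d\mu$, and $|W-W_0|\le D$. Jensen's inequality gives $\langle|\eta-X|\rangle\le4W/U$.

For a bounded function $\varphi(s)$, let $J\varphi(s)$ be its mean over $(s,1)$ minus its mean over $(0,s)$. Then $\int_0^s\varphi-s\int_0^1\varphi=-s(1-s)J\varphi$. Integration by parts gives $\int\varphi z\,ds=\int s(1-s)(J\varphi)z_s\,ds$ whenever $z$ has zero mean.

Let $\eta(s)$ and $\eta_0(s)$ be the positions at which the two profiles accumulate the fraction $s$. The function $z=\eta-X-\eta_0$ has zero mean and $z_s=(r-1)/\rho_0$. The interpolation $\eta_t=X+\eta_0+tz$ increases with $s$ for $0\le t\le1$. Differentiating $\int h(\eta_t)ds$ in $t$, we find for any $h$ with bounded derivative

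$$\langle h\rangle-(h*\rho_0)(X)=\frac2U\int_0^1dt\int J[h'(\eta_t)]\,(r-1)\,d\mu . \tag{8}$$

With $\mathrm{osc}=\sup-\inf$, it follows that

$$|\langle h\rangle-(h*\rho_0)(X)|\le2\,\mathrm{osc}(h')\,D/U . \tag{9}$$

We now turn to fundamental solitons, $q=\sqrt U\psi(\eta)e^{ib\xi}$ with $\psi>0$. Under (6) there are constants $C_1$ and $C_2$ such that the following statements hold for small $\varepsilon$.

**(A)** *Every fundamental soliton satisfies $|\Phi'(X)|\le C_1\varepsilon$.*

**(B)** *Let $-d\le X_1<X_2\le d$. If $\Phi'(X_1)$ and $\Phi'(X_2)$ have opposite signs and exceed $C_1\varepsilon$ in magnitude, there is a fundamental soliton with $X_1<X<X_2$. If moreover $\Phi'(X_1)<0$, the minimizers of $E$ subject to $X_1\le X\le X_2$ are such solitons, up to a phase, and form an orbitally stable set.*

**(C)** *Every fundamental soliton with $\Phi''(X)<-C_2\varepsilon$ has an exponentially growing linear mode.*

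To prove (A), we allow an additional uniform force $\Lambda$, replacing $pV$ by $pV+\Lambda\eta$. True solitons have $\Lambda=0$. For a real stationary field, $\Pi=-\rho^2\rho_{ss}/4$, and (4) reads $\Pi_s=U(1/2-s-X/L)+f+\Lambda$. Integrating, we obtain

$$-\tfrac14\rho^2\rho_{ss}=(1-s)\Pi_-+s\Pi_++s(1-s)\Big(\frac U2-Jf\Big),\qquad \Pi_+-\Pi_-=\langle f\rangle+\Lambda-\frac{UX}{L}. \tag{10}$$

The assumptions on $V$ give $-\kappa U\le Jf\le\kappa U/2$. The free soliton obeys $-\rho_0^2\rho_{0,ss}/4=Us(1-s)/2$.

Equation (10) has a comparison principle. Suppose that $\tilde\rho>0$ vanishes at $s=0,1$ and that $0<-\tilde\rho^2\tilde\rho_{ss}\le-\rho^2\rho_{ss}$. Then $\tilde\rho\le\rho$. Indeed, at a positive maximum of $\tilde\rho-\rho$ we would have $\tilde\rho>\rho$ and $-\tilde\rho_{ss}\ge-\rho_{ss}>0$, which contradicts the hypothesis.

For $\kappa<1$ we apply this principle to $\tilde\rho=(1-\kappa)^{1/3}\rho_0$. We also apply it to $\tilde\rho=(10\Pi_-)^{1/3}s^{2/3}(1-s)$, for which

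$$-\tfrac14\tilde\rho^2\tilde\rho_{ss}=\tfrac59\Pi_-(1-s)^2(1+5s)\le(1-s)\Pi_- .$$

The second choice gives $L/2+X=\int(1-s)\rho^{-1}ds\le3(10\Pi_-)^{-1/3}$. The other wall is treated in the same way, so

$$r\le(1-\kappa)^{-1/3},\qquad \Pi_\pm\le2.7\,(L/2\mp X)^{-3}. \tag{11}$$

For $\Lambda=0$, the force balance in (10) and the bound on the pressure at the farther wall give

$$U|X|\le pML+22/L^2 . \tag{12}$$

For $\kappa\ge1$ this inequality follows from $|X|<L/2$. Thus (12) holds for all parameters, and no fundamental soliton can stay off center at arbitrarily high power. Under (6) it implies $|X|\le\theta L/2$ for small $\varepsilon$.

Integrating the first equation in (10) over $\eta$ gives $2T\le Z+(1+2\kappa)W$. Also $2T\ge3W_0-2W$, because $T+W\ge e_0$. Hence $W_0-W\le(2\kappa W_0+Z)/3$. Since $D=2\int(r-1)_+d\mu+W_0-W$, we get from (11)

$$D\le\big[2(1-\kappa)^{-1/3}-2+2\kappa/3\big]W_0+Z/3 . \tag{13}$$

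The force balance and (9) yield

$$|\Phi'(X)-\Lambda L/U|\le2g\,\mathrm{osc}(V'')\,D/U+(L/U)\max\Pi_\pm . \tag{14}$$

For $|X|\le\theta L/2$, both $Z/U$ and $L\Pi_\pm/U$ are $O(\sigma\varepsilon^2)$, and $D/U=O(\kappa\sigma+\sigma\varepsilon^2)=O(\varepsilon)$. The right side of (14) is therefore at most $C_1\varepsilon$. This proves (A).

To prove (B), take $X\in[X_1,X_2]$ and a normalized intensity $\rho$. Consider the Dirichlet ground state of $-\frac12\partial_\eta^2-n[\rho]-pV-\Lambda\eta$. Its eigenvalue is strictly concave in $\Lambda$, so its center increases strictly with $\Lambda$, running from $-L/2$ to $L/2$. Exactly one $\Lambda$ places the center at $X$. The intensity of that ground state depends continuously and compactly on $(X,\rho)$, with $\rho$ in the convex set of normalized intensities in $L^1$.

A continuous compact family of maps of a closed convex set into itself has a connected set of fixed points covering the whole parameter interval [17]. Our fixed points obey (14), so $\Lambda$ has opposite signs at $X_1$ and $X_2$. It therefore vanishes in between, which gives a soliton.

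Now let $\Phi'(X_1)<0<\Phi'(X_2)$, and minimize $E$ over normalized fields with $X_1\le X\le X_2$. All terms of $E$ other than $T$ are bounded and continuous in $L^2$, so minimizing sequences are precompact in $H_0^1$. Up to a phase, a minimizer is a positive stationary state with a Lagrange multiplier $\Lambda$. This multiplier must be nonnegative if $X=X_1$ and nonpositive if $X=X_2$. Both cases contradict (14). All minimizers thus lie strictly inside the interval and have $\Lambda=0$.

Stability follows as in [18]. A solution starting near the set of minimizers has nearly minimal energy. By precompactness it stays near that set while $X\in[X_1,X_2]$, so it never reaches an endpoint. This proves (B).

To prove (C), deform the soliton by $\psi_t(\eta+tv)=\psi(\eta)(1+tv')^{-1/2}$, where $v=\cos(\pi\eta/L)/\cos(\pi X/L)$. This preserves the power and the boundary conditions. It also preserves the order of points, so $W$ and $X$ are linear in $t$. At $t=0$,

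$$\frac{d^2E}{dt^2}=\int\Big(3v'^2\psi'^2+3v'v''\psi\psi'+\tfrac14v''^2\psi^2\Big)d\eta+\frac UL\langle v\rangle^2-p\langle V''v^2\rangle .$$

The estimates above give $T,W=O(U\sigma)$. The integral is then $O(T/L^2+L^{-4})=O(\varepsilon U/L)$, and $\langle|v-1|\rangle=O(\varepsilon)$. With (9) we obtain $d^2E/dt^2=(U/L)[\Phi''(X)+O(\varepsilon)]<0$.

Let $\mathcal L_+$ and $\mathcal L_-$ be the linearized operators for real and imaginary perturbations. We have shown that $\mathcal L_+$ is negative in a direction orthogonal to $\psi$. The operator $\mathcal L_-=-\frac12\partial_\eta^2-n-pV+b$ is nonnegative, with kernel spanned by $\psi$. The squared growth rate is $-\min_{u\perp\psi}(u,\mathcal L_+u)/(u,\mathcal L_-^{-1}u)$ [19], which is positive. This proves (C).

The critical power now follows. Fix $X_*\in(0,d)$ and call a beam trapped if $X\ge X_*$. Write $\Phi'=X(1-gF)$ with $F(X)=V_\sigma'(X-d)/X$, and let $F_{\rm s}$ be the maximum of $F$ on $[X_*,d]$. Note that $F\le0$ for $X\ge d$.

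If $gF_{\rm s}<1-C\varepsilon$, then (A) excludes every trapped fundamental soliton. If $gF_{\rm s}>1+C\varepsilon$, then (B) provides stable trapped solitons, with $X_1$ at the maximum of $F$ and $X_2=d$. In this two-sided sense,

$$U_{\max}=pL\max_{X_*\le X\le d}\frac{V_\sigma'(X-d)}{X}\,[1+O(\varepsilon)],\qquad \sigma=U_{\max}^{-1/3}. \tag{15}$$

The function $F$ diverges as $X\to0$ and vanishes at $X=d$. For large $d$ it has a dip followed by a hump, and the natural choice of $X_*$ is the dip. When $U/pL$ lies between these two extreme values, $\Phi'$ changes sign at least three times. For small $\varepsilon$, (B) then gives stable central solitons, stable trapped solitons and an intermediate soliton, all at the same power. By (A) and (C) the last is unstable whenever $F'>0$ at the middle zero, since $\Phi''=-gXF'$ there. The system is thus bistable.

The cutoff found in [10] terminates only the trapped family. Global minimizers of $E$ exist and form a stable set for every $U$. They have $E\le CU^{2/3}$ at large $U$, so $b=UL/4-2E+T-p\langle V\rangle$ grows without bound. By (12) they approach the sample center.

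For a strong Gaussian defect, $\sigma\to0$ and $V_\sigma\to V$. With $y=d-X$, the condition $F'=0$ gives the limiting threshold in closed form:

$$U_{\max}=2pL(2y^2-1)e^{-y^2},\qquad d=\frac{2y^3}{2y^2-1},\qquad \frac12<y^2<\frac32 . \tag{16}$$

Here $F_{\rm s}>M/d$, so $\kappa<2d/L$ at threshold and the last condition in (6) holds automatically. The hump exists precisely for $d>(3/2)^{3/2}$. As $d$ decreases to this value, the threshold tends to the finite limit $4e^{-3/2}pL$. For smaller $d$ the function $F$ is monotone, and the limiting soliton position varies continuously with power. The threshold therefore disappears without diverging.

For a general profile, let $\varepsilon\to0$ first and then take $d\gg1+\sigma$. Narrow beams have $V_\sigma\simeq V$, while broad beams have $V_\sigma\simeq\rho_0\int V$. Equation (15) becomes

$$U_{\max}\simeq\frac{MpL}{d}\quad(\sigma\ll1),\qquad U_{\max}\simeq\Big(\frac{pL}{d}\,\max R'\int V d\eta\Big)^3\quad(\sigma\gg1). \tag{17}$$

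The threshold thus crosses over from a linear to a cubic law in $pL/d$.

We next consider launched beams. Let the input belong to $H^2\cap H_0^1$, with $X=d$ and $P=-\alpha\le0$. Define

$$\Delta=T+W-e_0-P^2/2,\qquad \delta=L\Delta/U,\qquad \tau=\xi\sqrt{U/L},\qquad \nu=\alpha\sqrt{L/U}.$$

We assume (6), that $\nu$ is bounded, and that $\gamma=\varepsilon+\delta(0)$ is small. This covers the free soliton cut off near the walls. For strong defects it also covers Gaussian inputs of any width $\ell$ with $U^{-1/2}\ll\ell\ll1$. Dots denote derivatives in $\tau$.

**(D)** *If $\nu^2/2+\Phi(d)<\Phi(X_1)-C\gamma$ for some $X_1<d$, then $X>X_1$ at all propagation distances.*

**(E)** *Let $\ddot Y=-\Phi'(Y)$, $Y(0)=d$ and $\dot Y(0)=-\nu$. On any fixed interval $0\le\tau\le\tau_0$ where $|Y|\le d$, one has $|X-Y|+\delta\le C\gamma$, with $C$ depending also on $\tau_0$.*

To prove these statements, insert $\int j^2/\rho\ge P^2$ and $\rho_s^2\ge\rho_{0,s}^2+2\rho_{0,s}(\rho-\rho_0)_s$ in (7). Integrate by parts and use the equation for $\rho_0$. The boundary terms vanish, because $\rho-\rho_0\in H_0^1(0,1)$ and $\rho_{0,s}$ is monotone and square integrable. The result is

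$$\Delta\ge\int\Big(r+\frac1r-2\Big)d\mu . \tag{18}$$

The Cauchy-Schwarz inequality gives $D^2\le\Delta W\le\Delta(W_0+D)$. Hence $D\le\Delta+\sqrt{\Delta W_0}$, and $D/U\le C(\varepsilon+\delta)$. Equation (8) gives

$$p\langle V\rangle-pV_\sigma(X-d)\le\kappa\int[(r-1)_++2(1-r)_+]\,d\mu .$$

Consider the expression $\theta(r+1/r-2)-\kappa(r-1)_+-2\kappa(1-r)_+$. It is at least $-(\sqrt\theta-\sqrt{\theta-\kappa})^2$ for $r\ge1$, and at least $-(\sqrt{\theta+2\kappa}-\sqrt\theta)^2$ for $r\le1$. Both values exceed $-2\kappa^2$. Therefore

$$E\ge e_0+\frac{P^2}{2}+\frac UL\Phi(X)+(1-\theta)\Delta-2\kappa^2W_0 . \tag{19}$$

Complex fields without interior zeros are dense in $H_0^1$. Thus (19) holds for every field, however deformed. So do (9) and $|W-W_0|\le D$, with $D$ replaced by $\Delta+\sqrt{\Delta W_0}$.

Put $H=\dot X^2/2+\Phi(X)$. By (9), the input has $(L/U)(E-e_0)\le H(0)+C\gamma$. Since $L\kappa^2W_0/U=O(\varepsilon)$, energy conservation and (19) give

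$$H(\tau)+(1-\theta)\delta(\tau)\le H(0)+C\gamma\qquad\text{for all }\tau . \tag{20}$$

This proves (D), because $X$ is continuous. It also shows that $\dot X$ is bounded.

For (E) we must control the walls. Integrating (4) and using (9) gives

$$|\ddot X+\Phi'(X)|\le C(\varepsilon+\delta+Z/U)\qquad\text{while }|X|\le\theta L/2 .$$

Let $w^2=\langle(\eta-X)^2\rangle$, so that $ww_\xi=\int(\eta-X)(j-P\rho)d\eta$. Multiplying the second equation in (4) by $\eta-X$ and integrating, we find

$$Z=2T-P^2-W+\langle(\eta-X)f\rangle-(ww_\xi)_\xi . \tag{21}$$

Here $2T-P^2-W=2\Delta-3(W-W_0)$ and $|\langle(\eta-X)f\rangle|\le2\kappa W$. Both are at most $CU(\varepsilon+\delta)$. Thus $\int_0^\tau Z/U\le C\int_0^\tau(\varepsilon+\delta)-[w\dot w]_0^\tau/L$.

Applying $T+W\ge e_0$ to $|\psi|$ shows that $\int(j-P\rho)^2/\rho\le2\Delta$. Hence $|\dot w|\le\sqrt{2\delta}$. Initially $w^2\le L\langle|\eta-X|\rangle\le CL^2\gamma$. With $N=\gamma+\int_0^\tau\delta$, we therefore have $w^2\le CL^2N$ and

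$$\int_0^\tau|\ddot X+\Phi'(X)|\,d\tau'\le C\big(N+\sqrt{N\delta}\big). \tag{22}$$

Since $\dot X$ is bounded, $|H(\tau)-H(0)|$ obeys the same bound. Then (20) gives $\delta\le C(N+\sqrt{N\delta})$, so $\delta\le CN$. Gronwall's inequality yields $\delta\le C\gamma$. This way of closing the estimate follows [11].

The right side of (22) is now $O(\gamma)$, and a second use of Gronwall's inequality gives $|X-Y|\le C\gamma$. For small $\gamma$ this keeps $|X|$ below $\theta L/2$ on the whole interval, which proves (E).

For an untilted beam, $Y$ starts toward the center because $\Phi'(d)=d$. It passes $X_*$ in finite time if $\Phi(X)<\Phi(d)$ throughout $[X_*,d)$, and by (E) so does the beam. If $\Phi$ exceeds $\Phi(d)$ somewhere in that interval, (D) gives permanent trapping. As $\gamma\to0$ within (6), the ejection threshold is therefore

$$U'_{\max}=pL\max_{X_*\le X<d}\frac{2[V_\sigma(0)-V_\sigma(X-d)]}{d^2-X^2}\,[1+o(1)], \tag{23}$$

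with $\sigma$ evaluated at this power. The quotient is the mean of $F(x)$ over $(X,d)$ with weight $x$, so it is strictly smaller than $F_{\rm s}$. A gap between the two thresholds thus remains even for an input with exactly the soliton shape.

For a strong Gaussian defect with $1\ll d\le L/3$, the ratio of the thresholds tends to

$$\frac{U'_{\max}}{U_{\max}}=\sqrt{\frac e2}\,\max_{y>0}\frac{1-e^{-y^2}}{y}\approx0.744 .$$

For tilted inputs, (D) and (E) give the critical tilt in the same way:

$$\alpha_{\rm cr}^2=\max_{X_*\le X\le d}\Big\{2p[V_\sigma(0)-V_\sigma(X-d)]-\frac UL(d^2-X^2)\Big\}+o(U/L). \tag{24}$$

Its leading term vanishes at the threshold (23).

These formulas can be compared with the computations of [10], where $p=1$ and $L=40$. For this comparison only, we replace $\rho_0$ by the Gaussian that minimizes $T+W$. Equation (15) then reduces to (16) with $p\to p/a^3$ and $d\to d/a$, where $a^2=1+(2\pi/U^2)^{1/3}$. No parameter is fitted.

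| Quantity | Present formulas | Reported in [10] |
|---|---|---|
| $U_{\max}$ at $d=10$ | 1.67 | about 1.7 |
| Cutoff of $b$ at $d=3$ | 117 | 116.9 |
| Exponent of $U_{\max}(d)$ | $-1.75$ (local, at $d=10$) | $-1.75$ (fit) |
| $U'_{\max}$ at $d=10$ | 1.0 | about 1.1 (narrower input) |

The fitted exponent thus appears to be a local slope within the crossover (17). The same approximation places the end of the threshold curve at $d\approx2.0$ and the finite power $U\approx27$, in place of the divergence near $d=3$ reported in [10].

This agreement is closer than our bounds guarantee. At $d=3$ the explicit estimate (14) allows an error of about 22% in the force. At $d=10$ one has $\kappa\approx1.03$ at the stationary threshold, just outside (6), and the dynamical threshold lies further outside. We have not proved that the soliton near each zero of $\Phi'$ is unique, and (23) is not claimed for inputs with large excess energy $\delta$.

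In conclusion, we have obtained asymptotically exact laws for the stationary threshold, the dynamical threshold and the critical tilt of soliton ejection in a thermal medium. They hold for general bell-shaped defects, and below the dynamical threshold trapping persists over unlimited distances. Because trapped and central solitons can both be stable at the same power, a single displaced defect acts as a bistable element as well as a power-controlled switch.

# References

1. A. W. Snyder and D. J. Mitchell, "Accessible solitons," Science **276**, 1538 (1997).

2. C. Rotschild, B. Alfassi, O. Cohen, and M. Segev, "Long-range interactions between optical solitons," Nature Physics **2**, 769 (2006).

3. B. Alfassi, C. Rotschild, O. Manela, M. Segev, and D. N. Christodoulides, "Boundary force effects exerted on solitons in highly nonlocal nonlinear media," Opt. Lett. **32**, 154 (2007).

4. A. Alberucci, M. Peccianti, and G. Assanto, "Nonlinear bouncing of nonlocal spatial solitons at the boundaries," Opt. Lett. **32**, 2795 (2007).

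5. A. B. Aceves, J. V. Moloney, and A. C. Newell, "Theory of light-beam propagation at nonlinear interfaces. I. Equivalent-particle theory for a single interface," Phys. Rev. A **39**, 1809 (1989).

6. Q. Shou, Y. Liang, Q. Jiang, Y. Zheng, S. Lan, W. Hu, and Q. Guo, "Boundary force exerted on spatial solitons in cylindrical strongly nonlocal media," Opt. Lett. **34**, 3523 (2009).

7. E. Garza, S. Lopez-Aguayo, and J. C. Gutiérrez-Vega, "Soliton dynamics in finite nonlocal media with cylindrical symmetry," arXiv:1808.08889 (2018).

8. C. P. Jisha, A. Alberucci, R.-K. Lee, and G. Assanto, "Optical solitons and wave-particle duality," Opt. Lett. **36**, 1848 (2011).

9. G. Assanto, A. A. Minzoni, M. Peccianti, and N. F. Smyth, "Optical solitary waves escaping a wide trapping potential in nematic liquid crystals: Modulation theory," Phys. Rev. A **79**, 033837 (2009).

10. F. Ye, Y. V. Kartashov, B. Hu, and L. Torner, "Nonlinearity-mediated soliton ejection from trapping potentials in nonlocal media," arXiv:1007.4858 (2010).

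11. J. C. Bronski and R. L. Jerrard, "Soliton dynamics in a potential," Math. Res. Lett. **7**, 329 (2000).

12. J. Fröhlich, T.-P. Tsai, and H.-T. Yau, "On the point-particle (Newtonian) limit of the non-linear Hartree equation," Commun. Math. Phys. **225**, 223 (2002).

13. P. d'Avenia and M. Squassina, "Soliton dynamics for the Schrödinger-Newton system," arXiv:1301.0951 (2013).

14. M. Ghimenti, D. Kandilakis, and M. Magiropoulos, "Existence and stability results on a class of non linear Schrödinger equations in bounded domains with Dirichlet boundary conditions," arXiv:1501.04549 (2015).

15. Ph. Choquard and J. Stubbe, "The one-dimensional Schrödinger-Newton equations," Lett. Math. Phys. **81**, 177 (2007).

16. S. G. Bobkov, G. P. Chistyakov, and F. Götze, "Fisher information and the central limit theorem," arXiv:1204.6650 (2012).

17. J. Leray and J. Schauder, "Topologie et équations fonctionnelles," Ann. Sci. École Norm. Sup. **51**, 45 (1934); F. E. Browder, "On continuity of fixed points under deformations of continuous mappings," Summa Brasil. Math. **4**, 183 (1960).

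18. T. Cazenave and P.-L. Lions, "Orbital stability of standing waves for some nonlinear Schrödinger equations," Commun. Math. Phys. **85**, 549 (1982).

19. N. G. Vakhitov and A. A. Kolokolov, "Stationary solutions of the wave equation in a medium with nonlinearity saturation," Radiophys. Quantum Electron. **16**, 783 (1973).
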